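\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}

\title[Uniformly bounded harmonics on $S^2$]{Uniformly bounded spherical harmonics on $S^{2}$ concentrate on one-dimensional families of great circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study spherical harmonics on $S^2$ whose $L^\infty$ and $L^2$ norms stay comparable as the degree $k$ grows. We prove that any such sequence concentrates on a family of great circles of dimension exactly one, at resolution $k^{-1/2}$. For a sum of $m$ well separated rotations of the highest weight harmonic, with coefficients of comparable size, we obtain a complete criterion. The normalised sum is bounded if and only if $m\asymp k^{1/2}$ and the tubes around the great circles have bounded overlap. Thus the sufficient condition of Bourgain and Han is also necessary, and no choice of phases gives a Rudin--Shapiro construction on $S^2$. The proofs go through a flat model.
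\end{abstract}
\maketitle

Let $\mathcal H_k$ be the space of spherical harmonics of degree $k$ on $S^2$, and give $S^2$ its rotation invariant probability measure. For a positive orthonormal frame $(e_1,e_2,p)$ the highest weight harmonic with pole $p$ is
$$Q_p(x)=c_k\,(x\cdot e_1+i\,x\cdot e_2)^k,\qquad \norm{Q_p}_2=1,\quad c_k\asymp k^{1/4}.$$
It is determined by $p$ up to a phase, and we also call it a beam. Standard calculations give
\begin{equation}\label{beam}
|Q_p(x)|\lesssim k^{1/4}e^{-k(x\cdot p)^2/2},\qquad |\ip{Q_p}{Q_q}|\le e^{-k|p-q|^2/4}.
\end{equation}
Every $u\in\mathcal H_k$ equals $(2k+1)\int\ip{u}{Q_p}Q_p\,dp$. The measure
$$d\nu_u(p)=(2k+1)|\ip{u}{Q_p}|^2\,dp$$
has mass $\norm{u}_2^2$ and records how $u$ is distributed among the oriented great circles.

Tacy \cite{Tacy} uses sums of beams, chosen by means of a flat model, to produce the largest possible $L^p$ growth. Here we ask which sums of beams can have no growth at all, meaning $\norm{u}_\infty\lesssim\norm{u}_2$ as $k\to\infty$. The following is known.
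\begin{itemize}
\item Bourgain \cite{Bou} constructed bounded harmonics on $S^3$ from Rudin--Shapiro signs. He, Wang, Zhang and Zhu \cite{HWZZ} have constructed bounded orthonormal bases of harmonics on $S^n$ for every $n\ge3$.
\item Toth and Zelditch \cite{TZ} asked for such a basis on $S^2$. There even the existence of one bounded sequence is open. Random harmonics grow like $\sqrt{\log k}$ \cite{BL}.
\item Han \cite{Han} showed that about $k^{1/2}$ beams with separated poles add up to a bounded harmonic on $S^2$, provided that boundedly many poles lie within $k^{-1/2}$ of each great circle. As he records, Bourgain had noticed the same connection. It is not known whether such poles exist \cite{DZ}.
\end{itemize}

This paper has two aims.
\begin{enumerate}
\item To find a geometric property that every bounded sequence on $S^2$ must have.
\item To decide exactly when a sum of well separated beams is bounded.
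\end{enumerate}
We do not decide whether bounded sequences exist. Some remarks on $u=m^{-1/2}\sum_{j\le m}c_jQ_{p_j}$, with $|c_j|=1$, show where the difficulty lies.
\begin{itemize}
\item[Observation 1] A beam has $L^1$ norm about $k^{-1/4}$. If $m\ll k^{1/2}$ then $\norm{u}_1\to0$, so $u$ cannot be both bounded and normalised.
\item[Observation 2] If $m\asymp k^{1/2}$, a typical point meets boundedly many beams. This is the regime of \cite{Han}, where the triangle inequality can suffice.
\item[Observation 3] If $m\gg k^{1/2}$, a typical point meets many beams, and boundedness means square root cancellation at every point. Rudin--Shapiro signs achieve this for trigonometric polynomials and on $S^3$.
\item[Observation 4] At scale $k^{-1}$ around a random point, $u$ looks like a stationary solution of the planar Helmholtz equation. Cancellation of this kind should produce a bounded solution with continuous spectrum.
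\end{itemize}

Section \ref{results} contains the results and reduces them to one orthogonality statement. Section \ref{flat} shows that the solutions in Observation 4 do not exist. Section \ref{sphere} returns to $S^2$ and proves the orthogonality statement. Section \ref{remains} describes what is left open.

\section{$L^\infty$ bounds and the distribution of poles}\label{results}

Throughout, $k$ tends to infinity along an arbitrary sequence.

\begin{thm}\label{main}
Let $u_k\in\mathcal H_k$ satisfy $\norm{u_k}_2=1$ and $\norm{u_k}_\infty\le A$, and put $\nu_k=\nu_{u_k}$.
\begin{enumerate}
\item Every cap of radius $r\ge k^{-1/2}$ has $\nu_k$ measure $O(A^2r)$.
\item Let $\vartheta>0$ be nondecreasing with $\int_0^1\vartheta(r)\,dr/r<\infty$, for example $\vartheta(r)=r^\epsilon$. For each $k$ there are caps $B_i$ of radii $r_i\ge k^{-1/2}$ such that
$$\sum_i r_i\,\vartheta(r_i)\to0,\qquad \nu_k\Big(\bigcup_iB_i\Big)\to1 .$$
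\end{enumerate}
\end{thm}

The first part is elementary. For the second we need some notation. A \emph{superposition with weight} $\mu$ is a harmonic
$$V=\int b(p)Q_p\,d\beta(p),\qquad \mu=|b|^2\beta,$$
where the positive measure $\beta$ gives mass $O(1)$ to every cap of radius $k^{-1/2}$. The next statement is proved in Section \ref{sphere}.

\begin{prop}\label{orth}
Let $u_k\in\mathcal H_k$ be uniformly bounded. Let $V_k$ be superpositions whose weights $\mu_k$ have bounded mass and satisfy
\begin{equation}\label{energy}
\lim_{r\to0}\limsup_{k\to\infty}\iint_{|p-q|\le r}\frac{d\mu_k(p)\,d\mu_k(q)}{|p-q|+k^{-1/2}}=0 .
\end{equation}
Then $\ip{u_k}{V_k}\to0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
For $E\subset S^2$ let $\Pi_Eu=(2k+1)\int_E\ip{u}{Q_p}Q_p\,dp$. This is a superposition with weight $\nu_u|_E$. Also $0\le\Pi_E\le1$ and $\ip{u}{\Pi_Eu}=\nu_u(E)$.

Let $E$ be the cap with centre $p$ and radius $r$. On the band $|x\cdot p|\le2r$ use $\norm{\Pi_Eu_k}_2^2\le\nu_k(E)$. Off the band, \eqref{beam} gives
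$$|\Pi_Eu_k(x)|^2\lesssim\nu_k(E)\,k^{3/2}r^2e^{-k(|x\cdot p|-r)^2}.$$
Hence $\nu_k(E)\le A\norm{\Pi_Eu_k}_1\lesssim A(r\nu_k(E))^{1/2}$, which is (1).

Now fix $M$. Let $E_k$ be the set of $p$ with $\nu_k(B(p,r))\le Mr\vartheta(r)$ for all $r\ge k^{-1/2}$. Summing over dyadic annuli shows that $\nu_k|_{E_k}$ satisfies \eqref{energy}. So $\nu_k(E_k)\to0$ by Proposition \ref{orth}. By the Besicovitch covering theorem the complement of $E_k$ is covered by caps with $\sum r_i\vartheta(r_i)\lesssim1/M$. Let $M$ tend to infinity slowly.
\end{proof}

\begin{thm}\label{sums}
Let $F_k=\sum_{j=1}^mc_jQ_{p_j}$, where $m=m(k)\lesssim k$, $|c_j|\asymp1$ and $|p_i-p_j|\gtrsim m^{-1/2}$ for $i\neq j$. Assume $\norm{F_k}_2^2\gtrsim m$, which follows from \eqref{beam} when $m/k$ is small enough. Then $\norm{F_k}_\infty/\norm{F_k}_2$ is bounded if and only if
\begin{equation}\label{han}
m\asymp k^{1/2}\qquad\text{and}\qquad \sup_k\sup_{x\in S^2}\#\{j:|x\cdot p_j|\le k^{-1/2}\}<\infty .
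\end{equation}
In particular boundedness does not depend on the phases of the $c_j$.
\end{thm}

The sufficiency of \eqref{han} is essentially \cite[Theorem 1.2]{Han}.

\begin{proof}
Put $u_k=m^{-1/2}F_k$, so that $\norm{u_k}_2\asymp1$. Under \eqref{han}, the number of $j$ with $|x\cdot p_j|\le sk^{-1/2}$ is $O(s^2)$ for $s\geq1$. Thus $u_k$ is bounded by \eqref{beam}.

Conversely suppose $u_k$ is bounded. Then $1\lesssim\norm{u_k}_1\lesssim m^{1/2}k^{-1/4}$. The harmonic $u_k$ is itself a superposition, with weight $m^{-1}\sum|c_j|^2\delta_{p_j}$. By separation the integral in \eqref{energy} is $O(r+k^{1/2}/m)$. If $m/k^{1/2}\to\infty$ along a subsequence, Proposition \ref{orth} gives $\ip{u_k}{u_k}\to0$, which is false. So $m\asymp k^{1/2}$.

Fix $x$ and use coordinates $\exp_x(k^{-1/2}y)$, $|y|\le1$. Beams with $|x\cdot p_j|>k^{-2/5}$ are $O(k^{-\infty})$ there. Each of the others has the form
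$$k^{1/4}a_j(y)e^{ik^{1/2}y\cdot\xi_j},\qquad \xi_j=\frac{p_j\times x}{|p_j\times x|},\qquad |\partial^\alpha a_j|\lesssim_\alpha k^{|\alpha|/10}.$$
The $\xi_j$ are $ck^{-1/4}$ separated. Integration by parts shows that these beams are orthogonal, up to $O(k^{-\infty})$, with respect to a smooth bump function in $y$. Since $|a_j|\gtrsim1$ when $|x\cdot p_j|\le k^{-1/2}$, the number of such $j$ is $O(\norm{u_k}_\infty^2)$.
\end{proof}

There are exponentially many trigonometric polynomials of degree $k$ with coefficients $\pm k^{-1/2}$ and bounded supremum \cite{Sp}. Spherical harmonics behave differently.

\begin{cor}
For every $\epsilon>0$, the set $\{u\in\mathcal H_k:\norm{u}_\infty\le1\}$ can be covered by $e^{o(k)}$ balls of radius $\epsilon$ in $L^2$.
\end{cor}

\begin{proof}
Divide $S^2$ into about $k$ cells of area about $k^{-1}$ and diameter about $k^{-1/2}$. Fix $\eta>0$ and let $E$ be the union of the $\lceil\eta k\rceil$ cells of largest $\nu_u$ measure. Off $E$ the integral in \eqref{energy} is $O((r+k^{-1/2})/\eta)$. So $\nu_u(S^2\setminus E)\to0$, uniformly in $u$. Hence $u$ lies within $o(1)$ of the spectral subspace $\{\Pi_E\ge1/2\}$, whose dimension is at most $2\operatorname{tr}\Pi_E\lesssim\eta k$. There are $e^{O(k\eta\log(1/\eta))}$ choices of $E$, and $\eta$ is arbitrary.
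\end{proof}

\section{The flat model}\label{flat}

A \emph{system} is a standard probability space with a measure preserving action $(T_x)_{x\in\R^2}$. The spectral measure $\sigma_v$ of $v\in L^2$ is defined by $\E[(v\circ T_x)\bar v]=\int e^{ix\cdot\xi}d\sigma_v(\xi)$.

\begin{thm}\label{flatthm}
In an ergodic system, if $v\in L^\infty$ and $\sigma_v$ is carried by the unit circle, then $\sigma_v$ is purely atomic.
\end{thm}

This is a statement of the type proved by Foia\c{s} and Str\u{a}til\u{a} \cite{FS} for Kronecker sets. We have no published reference for the circle, so we give a full proof. It borrows Zygmund's fourth moment argument \cite{Zy}, the passage to an extremal process from Backhausz and Szegedy \cite{BS}, the description of joinings by a centraliser from Veech \cite{Ve}, Ratner's shearing of nearby orbits \cite{Ra}, and velocity averaging \cite{GLPS}.

Call $v$ a \emph{wave} if $\sigma_v$ is carried by the circle and has no atoms. Conditional expectation on the Kronecker factor preserves $L^\infty$ and extracts the atomic part of the spectrum. So if the theorem fails, some ergodic system has a real wave $v_0\neq0$ with $|v_0|\le1$. We assume this and seek a contradiction.

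\subsection{Fourth moments}

\begin{lem}\label{wick}
Bounded real waves in an ergodic system satisfy
$$\E v_1v_2v_3v_4=\E v_1v_2\,\E v_3v_4+\E v_1v_3\,\E v_2v_4+\E v_1v_4\,\E v_2v_3 .$$
In particular $\norm{v}_4\lesssim\norm{v}_2$ on the $L^2$ closure of the bounded waves.
\end{lem}

\begin{proof}
By polarisation take all $v_i=v$. Use a smooth symmetric partition of unity at scale $\delta$ to write $v=\sum v_a$, where $v_a$ is real and bounded and has spectrum in the $a$th pair of opposite arcs. Write $a\sim b$ if $a,b$ are equal or adjacent.

Four unit vectors with sum zero form two opposite pairs. So $\E v_av_bv_cv_d=0$ unless the indices form two related pairs. If $a\sim b$, the spectrum of $v_av_b$ consists of short vectors in a double sector of angle $O(\delta)$, and of vectors within $O(\delta)$ of twice the arcs. If also $c\sim d$, and $a,c$ are more than a fixed number of steps apart, the spectra of $v_av_b$ and $v_cv_d$ meet only at $0$. The expectation then factorises by ergodicity. Therefore
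$$\E v^4=3(\E v^2)^2+O\Big(\sum_a\norm{v_a}_4^4\Big).$$
Fix a smooth even multiplier $\psi$. Sum over those $a$ for which $\psi=1$ on the arcs. Bessel's inequality gives
$$\sum v_a^2\lesssim\int\delta^2(1+\delta|x|)^{-3}\,|\psi(D)v|^2\circ T_x\,dx .$$
As $\delta\to0$ the right side tends in $L^2$ to $C\int\psi^2d\sigma_v$. So the error is eventually at most $C\sum_\psi(\int\psi^2d\sigma_v)^2+o(1)$, for any finite family such that the interiors of the sets $\{\psi=1\}$ cover the circle. This can be made arbitrarily small because $\sigma_v$ has no atoms.
\end{proof}

\subsection{An extremal wave and its symmetries}

A \emph{copy} of a wave $v$ is a function $v'$ on an ergodic system such that the processes $(v'\circ T_x)$ and $(v\circ T_x)$ have the same law.

\begin{lem}\label{extremal}
There are a bounded real wave $v_*\neq0$ and $\delta_0>0$ such that, in any ergodic system, any set of copies of $v_*$ of $L^2$ diameter at most $\delta_0$ is precompact.
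\end{lem}

\begin{proof}
Let $\mathcal V$ be the class of real waves on ergodic systems with $|v|\le1$ and $\sigma_v\le\sigma_{v_0}$. Put $t_0=\norm{v_0}_2^2$ and fix an even integer $q>1+8/t_0^2$. For $0<t\le t_0$ let
$$m(t)=\inf\{\norm{v}_q^2:v\in\mathcal V,\ \norm{v}_2^2=t\}.$$

The infimum is attained. Indeed the solutions of the Helmholtz equation bounded by $1$ form a compact set, so a minimising sequence converges in law along a subsequence. The limit is stationary and obeys the identity of Lemma \ref{wick} for its translates. Its covariance $c$ has spectral measure at most $\sigma_{v_0}$. The covariance of $v(0)v(a)$ and $v(x)v(x+a)$ is $c(x)^2+c(x+a)c(x-a)$, which has mean zero in $x$ by Wiener's lemma. Thus almost every ergodic component has covariance $c$, and one of them is a minimiser.

The function $m$ is nondecreasing by scaling, and $t\le m(t)\le1$. Choose $t\in(t_0/2,t_0)$ at which $m'(t)$ exists and is at most $3/t_0$. Let $v_*$ be a minimiser for $t$.

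Consider copies $\bar v+w_i$ in a set of diameter $\delta_0$, with $w_i\to0$ weakly. Then $\bar v\in\mathcal V$ and $\norm{w_i}_2^2\to\epsilon^2=t-\norm{\bar v}_2^2\le\delta_0^2$. By Lemma \ref{wick} the covariance of $w_i^2$ and $w_j^2$ is $2\ip{w_i}{w_j}^2$. Hence $w_i^2\to\epsilon^2$ weakly. Also $\E|w_i|^3\lesssim\norm{w_i}_2^3$. Taylor expansion and the bound $\E\bar v^{q-2}\ge\E\bar v^q$ give
$$m(t)^{q/2}\ge\Big(1+\binom q2\epsilon^2\Big)m(t-\epsilon^2)^{q/2}-C_q\epsilon^3 .$$
For small $\epsilon$ we have $m(t-\epsilon^2)\ge(1-8\epsilon^2/t_0^2)m(t)$. By the choice of $q$ this forces $\epsilon=0$ when $\delta_0$ is small.
\end{proof}

For a self-joining $\lambda$ and a finite tuple of functions $\vv$, write
$$\Delta(\lambda)^2=\int|\vv(\omega')-\vv(\omega)|^2d\lambda .$$

\begin{prop}\label{group}
There is an ergodic system $(\Omega,P,T)$, with $\Omega$ compact metric, that has the following structure. A Lie group $\sC$, with Lie algebra $\fc$, acts continuously on $\Omega$ and preserves $P$, and $T$ is a homomorphism into its centre. The group acts faithfully, and smoothly in the supremum norm, on a space $\cD\ne0$ of continuous waves stable under $\fc$ and complex conjugation. There are a finite tuple $\vv$ from $\cD$ and $\delta_1>0$ such that
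\begin{enumerate}
\item $X\mapsto X\vv$ is injective on $\fc$;
\item every ergodic self-joining with $\Delta(\lambda)<\delta_1$ is carried by a graph $\omega'=e^X\omega$, where $X\in\fc$ and $|X|\lesssim\Delta(\lambda)$.
\end{enumerate}
These properties persist if finitely many members of $\cD$ are added to $\vv$.
\end{prop}

\begin{proof}
Put $\delta=\delta_0/4$. Call an ergodic system \emph{saturated} at a copy $v$ of $v_*$ if no ergodic extension has a new copy in the open ball $B(v,\delta)$.

Saturation can be arranged. For fixed $n$, keep passing to ergodic extensions that contain a copy in the ball more than $1/n$ from all earlier ones. This stops, by Lemma \ref{extremal} applied to the inverse limit. Do this for each $n$ and take the inverse limit. Saturation persists under extension. Repeating countably often, with dense sets of copies, we get a system saturated at every member of $\cE$, the set of copies reached from $v_*$ by finitely many steps shorter than $\delta$. The set $\cE$ is closed and $T$ invariant. Pass to the factor that it generates. This factor is still saturated, since two ergodic extensions have an ergodic joining over it.

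An ergodic self-joining contains two images of $\cE$. If they come closer than $\delta$, they coincide by saturation. The joining is then the graph of an automorphism. Let $\sC_0$ be the Polish group of automorphisms that commute with $T$ and preserve $\cE$. The copies within a fixed number of steps of $v_*$ form a precompact set. So the elements that move $v_*$ by at most $\delta/2$ form a compact set, and $\sC_0$ is locally compact.

By the Gleason--Yamabe theorem \cite{Tao}, $\sC_0$ has an open subgroup $\sC_1$ in which every neighbourhood of the identity contains a compact normal subgroup with Lie quotient. It contains $T$. Choose a finite tuple from $\cE$ and $\delta'\le\delta$ such that all elements moving the tuple by less than $\delta'$ lie in a compact subset of $\sC_1$. Average the tuple over a small compact normal subgroup with Lie quotient, and then against a smooth approximate identity on that quotient. This gives a tuple $\vv$ within $\delta'/4$ of the original one.

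Let $\cD$ be the complex span of the translates of the entries of $\vv$ and all their derivatives. Let $\Omega$ be the spectrum of the unital $C^*$-algebra generated by $\cD$, and let $\sC$ be $\sC_1$ modulo the kernel of its action. An ergodic self-joining of $\Omega$ lifts to an ergodic self-joining upstairs. So if $\Delta<\delta'/2$, it is the graph of an element of a fixed compact subset of $\sC$. By faithfulness and compactness, adding finitely many translates to $\vv$ gives (1) and ensures that only the identity in this compact set fixes $\vv$. Now (2) follows.
\end{proof}

Let $\cK$ be the closure of $\cD$ in $L^2$. Let $D=(D_1,D_2)$ be the generators of $T$, and identify their span $\ft\subset\fc$ with $\R^2$. On $\cD$ we have $D_1^2+D_2^2+1=0$.

\subsection{An algebra closed under shearing}

Let $W\supset\ft$ be a commutative subalgebra of $\fc$, with basis $(e_i)$ and centraliser $Z(W)$. A \emph{relation} is a real polynomial $F(e_1,e_2,\dots)$ that vanishes as an operator on $\cD$. Taking adjoints shows that its even and odd parts are relations. A linear map $Y:W\to Z(W)$ is \emph{admissible} if
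$$\sum_i(\partial_iF)\,Y(e_i)=0\quad\text{on $\cD$, for every relation }F.$$
A multilinear map is admissible if it is so in each variable. The bracket of admissible maps of degrees $d$ and $d'$ is admissible of degree $d+d'$.

Call $W$ a \emph{tower} if it is spanned by pairs $\eta^0=D,\eta^1,\dots,\eta^L$ for which there are relations
\begin{equation}\label{tower}
F_0=D\cdot D+1,\qquad F_l=D\cdot\eta^l-P_l(\eta^0,\dots,\eta^{l-1})\quad(1\le l\le L).
\end{equation}
We may take the polynomials $P_l$ even. The joint spectrum of $W$ on $\cK$ lies in
$$\mathcal O=\{\chi\in W^*:F(i\chi)=0\text{ for all relations }F\}.$$
We write $\xi=\chi(D)\in S^1$.

\begin{prop}\label{algebra}
There is a tower $W$ on which every admissible bilinear map is zero and every admissible linear map takes values in $W$. The group $G$ generated by the exponentials of these linear maps preserves the relations. Moreover $\cK$ is a finite sum of spectral subspaces, on each of which
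$$f\circ e^{Ax}=f\circ T_{\rho x}\qquad(A\in G,\ x\in\ft),$$
where the rotation $\rho$ depends only on $A$ and the subspace.
\end{prop}

\begin{proof}
Call $W$ \emph{determined} if an admissible bilinear map that vanishes on $\ft\times\ft$ is zero. Then $\ft$ is a determined tower. Let $W$ be one of largest dimension.

A nonzero admissible map $M$ of degree $d\ge2$ is nonzero on $\ft^d$. Put $z=D_1+iD_2$ and $c=M(z,\dots,z)$. Admissibility for $F_0$ shows that replacing $j$ of the arguments by $\bar z$ changes the value to $z^{-2j}c$, as an operator. So $c\neq0$. These $d+1$ operators are linearly independent, because waves have no atoms. Hence $d<\dim\fc$.

Let $d$ be the largest degree of a nonzero admissible map; if there is none, there is nothing to prove. Let $M$ be any admissible map of degree $d$. We claim that $M$ takes values in $W$. Its values commute, since their bracket has degree $2d$. Let $W^+$ be spanned by $W$ and these values. If $Y$ is obtained by freezing all but one argument of $M$, admissibility for \eqref{tower} gives
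$$D\cdot Y\eta^0=0,\qquad D\cdot Y\eta^l=\text{a polynomial in }W,\ Y\eta^0,\dots,Y\eta^{l-1}.$$
So $W^+$ is a tower.

Suppose $B$ is admissible and bilinear on $W^+$ and vanishes on $\ft\times\ft$. Then it vanishes on $W\times W$. For each relation $F$ of $W$, the polynomial $\sum(\partial_iF)Y(e_i)$ is a relation of $W^+$. Hence $Y'\circ M$ is admissible on $W$ whenever $Y'$ is admissible on $W^+$ and zero on $W$. It follows that $B(M(\cdots),\cdot)$ and $B(\cdot,M(\cdots))$ are admissible of degree $d+1$ on $W$, and so vanish. Then $B(M(\cdots),M(\cdots))$ is admissible of degree $2d$, and vanishes too. Thus $W^+$ is determined, and $W^+=W$ as claimed.

An admissible $Y:W\to W$ acts on polynomials as a derivation preserving the relations. So $e^{sY}$ preserves the relations and $\mathcal O$. For $\chi\in\mathcal O$ the exponential polynomial $s\mapsto\chi(e^{sY}z)$ has modulus one on $\R$. It therefore has no complex zeros and is a single exponential. Thus
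\begin{equation}\label{rot}
\chi(Yz)=i\mu_\chi(Y)\,\chi(z),
\end{equation}
where $\mu_\chi(Y)$ is real and $i\mu_\chi(Y)$ is an eigenvalue of $Y$.

If $d\ge2$, apply \eqref{rot} to the real and imaginary parts of $M(\cdot,z,z,\dots,z)$ and $M(\cdot,\bar z,z,\dots,z)$. Both $\chi(c)/\chi(z)$ and $\chi(c)/\chi(z)^3$ take finitely many values on the spectrum. So $\chi(c)=0$ except over finitely many $\xi$. This gives $c=0$, a contradiction, so $d=1$.

Finally the linear functional $\mu_\chi$ is continuous in $\chi$ and takes finitely many values. It is therefore constant on orbits of $G$. Its level sets give the subspaces, and integrating \eqref{rot} gives the rotations.
\end{proof}

Fix this $W$ and a Euclidean norm on it extending that of $\ft$. Let $B_R\subset W$ be the ball of radius $R$.

\subsection{How nearby orbits separate}

By the pointwise ergodic theorem and Egorov's theorem there are sets $\Omega_1$, of measure as close to $1$ as we like, on which
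$$\int_W\psi(w)\varphi(e^{Rw}\omega)\,dw\to\int\psi\,dw\int\varphi\,dP\qquad(R\to\infty)$$
uniformly, for each $\psi\in C_c(W)$ and $\varphi\in C(\Omega)$. Fix such a set. For $a=(A,\omega)\in G\times\Omega$ and $f\in\cD$ put $f^a(w)=f(e^{Aw}\omega)$. Since $G$ preserves the relations, $F(\partial)f^a=0$ for each of them.

Let $R_n\to\infty$, $A_n,A_n'\to1$ and $\omega_n,\omega_n'\in\Omega_1$. Along a subsequence the image of $dw$ under
$$w\mapsto(w,\,e^{R_nA_nw}\omega_n,\,e^{R_nA_n'w}\omega_n')$$
converges to a measure $dw\,d\lambda_w$. Almost every $\lambda_w$ has marginals $P$ and is invariant under the diagonal action of $W$. Define contractions $S_w$ of $\cK$, commuting with $W$, by
$$\ip{S_wf}{h}=\int f(\omega')\overline{h(\omega)}\,d\lambda_w .$$

\begin{lem}\label{limits}
Such a family has the following properties.
\begin{enumerate}
\item[(a)] $\sum_i\partial_{w_i}S_w(\partial_iF)f=0$ weakly, for all relations $F$ and all $f\in\cD$.
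\item[(b)] For almost every $w$, almost every $T$-ergodic component of $\lambda_w$ defines the same operator $S_w$.
\end{enumerate}
\end{lem}

\begin{proof}
Green's formula reads
$$F(\partial)f\cdot g-f\cdot F(-\partial)g=\sum\partial_iJ_i(f,g),$$
where $J_i$ equals $(\partial_iF)(\partial)f\cdot g$ modulo total derivatives. Apply it to $f^{a_n'}$ and $\overline{h^{a_n}}$, rescale by $R_n$ and pass to the limit. This gives (a).

For (b), fix $\psi\in C_c^\infty(W)$ and put
$$q_n(w)=\psi(w)f^{a_n'}(R_nw)\overline{h^{a_n}(R_nw)}.$$
We claim that whenever $M_n\to\infty$ and $\epsilon_n\to0$, the $L^2$ norm of $\hat q_n(\kappa)$ on the region
\begin{equation}\label{region}
|\kappa|\ge M_n,\qquad|\kappa(D)|\le\epsilon_nR_n
\end{equation}
tends to zero.

Assume this. Average $q_n$ in the directions of $\ft$ with a Gaussian of width $r_n/R_n$, where $r_n\to\infty$ slowly. The squared norm of the result tends to
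$$\int\psi^2\,\big\|\E_{\lambda_w}[f(\omega')\overline{h(\omega)}\mid\mathcal I]\big\|_2^2\,dw,$$
where $\mathcal I$ is the $T$ invariant $\sigma$-algebra. Take $\epsilon_n=r_n^{-1/2}$ and let $M_n$ grow slowly. The claim shows that this limit is at most the squared norm of the weak limit $\psi\ip{S_wf}{h}$. So the conditional expectation is constant, which is (b).

To prove the claim put $M_{n,l}=M_n^{(l+1)/(L+2)}$. Split \eqref{region} according to the first $l$ with $|\kappa(\eta^l)|>M_{n,l}$, and fix $l$. Let $q(f,h)$ be the sequence of restrictions of $\hat q_n$ to this part, viewed in a Hilbert ultrapower of $L^2(W^*)$. By Lemma \ref{wick},
$$\norm{q(f,h)}\lesssim\norm{f}_4\norm{h}_4\lesssim\norm{f}_2\norm{h}_2 .$$
So $q$ extends to $\cK\times\cK$. Multiplication by the unit vector $\kappa(\eta^l)/|\kappa(\eta^l)|$ defines a commuting pair $N=(N_1,N_2)$ of self-adjoint operators on the ultrapower. We have
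\begin{equation}\label{two}
q(\xi_if,h)=q(f,\xi_ih),\qquad\sum_iN_i\,q(\xi_if,h)=0 .
\end{equation}
The first identity holds because $|\kappa(D)|\le\epsilon_nR_n$. For the second, multiply Green's formula for $F_l$ by $\psi$, take Fourier transforms and divide by $|\kappa(\eta^l)|$. The derivatives of $\psi$ and the derivatives along $\eta^j$, $j<l$, disappear in the limit. The current along $\eta^l$ is $Df\cdot\bar h$. When $l=0$ it is twice this, by the first identity.

Divide $S^1$ into arcs $\theta$ of length $\delta$, with centres $\xi_\theta$ and spectral projections $1_\theta$. The first identity in \eqref{two} gives $q(f,h)=\sum_\theta q(1_\theta f,1_\theta h)$. Let $\Pi$ be the spectral projection $\{|N\cdot\xi_\theta|>4\delta\}$, and let $b$ be the norm of $f\mapsto\Pi q(1_\theta f,h)$. The second identity gives $4\delta b\le2\delta b$, so $b=0$. The sets $\{|N\cdot\xi_\theta|\le4\delta\}$ have bounded overlap. Hence
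$$\norm{q(f,h)}^2\lesssim\sum_\theta\sigma_f(\theta)\sigma_h(\theta),$$
which tends to zero with $\delta$.
\end{proof}

\begin{lem}\label{exact}
There is $\delta_2>0$ with the following property. Suppose a family of $W$ invariant self-joinings $\lambda_w$ satisfies {\rm(a)} and {\rm(b)}, and that the root mean square $\delta$ of $\Delta(\lambda_w)$ over $B_1$ is at most $\delta_2$. Then there are $X\in Z(W)$ and an admissible $Y$, with $|X|+|Y|\lesssim\delta$, such that $\lambda_w$ is the graph of $e^{X+Yw}$ for almost every $w\in W$.
\end{lem}

\begin{proof}
Write $\Delta(w)=\Delta(\lambda_w)$ and $s(w)=S_w\vv-\vv$. If $\Delta(w)<\delta_1$, then (b), Proposition \ref{group} and faithfulness show that $\lambda_w$ is the graph of a single $e^{\phi(w)}$, with $|\phi(w)|\lesssim\Delta(w)$. Taking $\delta_1$ small, $W$ invariance gives $\phi(w)\in Z(W)$. If $\Delta(w)\ge\delta_1$, then $-\operatorname{Re}\ip{s(w)}{\vv}=\Delta(w)^2/2\ge\delta_1^2/2$.

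Let $h_j$ run over $\vv$ and the $X\vv$, for $X$ in a basis of $\fc$. In both cases
\begin{equation}\label{finite}
\Delta(w)\asymp\norm{s(w)}\lesssim\sum_j|\ip{s(w)}{h_j}| .
\end{equation}
Let $\varrho$ be the sum of the spectral measures of the $h_j$ on $W^*$. In both cases the spectral measure of $s(w)$ has a density
$$e(w,\chi)\le C_1\norm{s(w)}^2$$
with respect to $\varrho$. In the first case this follows from $s=\int_0^1(\phi\vv)\circ e^{t\phi}dt$, and in the second from the fact that $S_w$ is a contraction commuting with $W$.

Decompose $\cK$ as a direct integral over $\chi$. By (a), for almost every $\chi$ the function $s(\cdot,\chi)$ is constant along the real vectors $n_l(\chi)=\nabla_\chi F_l(i\chi)\in W$. Let $0\ne\kappa\in W^*$ and let $l$ be the first index with $\kappa(\eta^l)\ne0$. Then $\kappa(n_l(\chi))$ is a nonzero multiple of $\xi\cdot\kappa(\eta^l)$. So
\begin{equation}\label{nondeg}
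\max_l|\kappa(n_l(\chi))|>0\quad\text{for almost every }\chi .
\end{equation}

\emph{Step 1: doubling.} Let $|w_0|=1$. By \eqref{nondeg} there is a neighbourhood $U$ of $w_0$ such that, outside a set of $\chi$ of $\varrho$ measure $1/(2C_1)$, a translation along some $n_l(\chi)$ carries $U$ into $B_1$. Therefore
$$\int_U\norm{s}^2\le\tfrac12\int_U\norm{s}^2+\int_{B_1}\norm{s}^2 .$$
Cover the unit sphere by finitely many such $U$, then rescale and iterate. This gives $\int_{B_{2r}}\norm{s}^2\lesssim\int_{B_r}\norm{s}^2$ for all $r$.

\emph{Step 2: linearisation.} Take a sequence of families with $0<\delta=\delta^{(n)}\to0$. Then $s/\delta$ is bounded in $L^2(B_2)$. Let $\psi\in C_c^\infty(B_2)$ equal $1$ on $B_1$. On bounded sets of $\chi$, the functions $\kappa(n_l(\chi))\,\widehat{\psi s}(\kappa,\chi)/\delta$ are bounded in $L^2$. By \eqref{nondeg} and compactness,
$$\sup_{|\kappa|=1}\varrho\{\chi:\max_l|\kappa(n_l(\chi))|\le\epsilon\}\to0\qquad(\epsilon\to0).$$
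Apply Cauchy--Schwarz separately to this set, to large $\chi$, and to the remaining $\chi$. The high frequency parts of $\psi\ip{s}{h_j}/\delta$ are then uniformly small in $L^2$. So $\ip{s}{h_j}/\delta$ is precompact in $L^2(B_1)$.

By \eqref{finite}, $\Delta^2/\delta^2$ is uniformly integrable on $B_1$. The set where $\Delta>\delta^{1/2}$ has measure $O(\delta)$, and we put $\phi=0$ there. Since $\norm{S_wf-f}\lesssim_f\Delta(w)$, we obtain
$$\delta^{-1}(S_wf-f-\phi(w)f)\to0\quad\text{in }L^2(B_1;\cK),\qquad f\in\cD .$$
Hence $\phi/\delta$ converges strongly along a subsequence. By (a), the differential of the limit is admissible in the sense of distributions. After mollification its Hessian is an admissible bilinear map, and so vanishes. The limit is therefore affine with admissible linear part.

\emph{Step 3: iteration.} Step 2 shows the following for small $\delta$. There are $X,Y$ of size $O(\delta)$ such that replacing $\omega'$ by $e^{-X-Yw}\omega'$ at least halves $\delta$. This replacement preserves (b). It preserves (a) by the Leibniz rule, since $Y$ is admissible. Iterate. The corrections converge, and their product has the required form because each $Yw$ lies in $W$ and so commutes with $Z(W)$. The fully corrected family has $\Delta=0$ on $B_1$, hence everywhere by Step 1.
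\end{proof}

\subsection{Counting orbits}

Let $d_R(a,a')$ be the root mean square of $\vv^a-\vv^{a'}$ over $B_R$.

\begin{lem}\label{count}
Let $0<\delta\le\delta_2$ and $\epsilon>0$, and let $R_0$ be large enough. For arbitrarily large $R$ there are a partition of $\Omega_1$ into at most $R^\epsilon$ classes and elements $A_\omega\in G$, with $|A_\omega-1|\lesssim\delta/R_0$, such that
$$d_R((A_\omega,\omega),(A_{\omega'},\omega'))\le\delta$$
whenever $\omega,\omega'$ lie in the same class.
\end{lem}

\begin{proof}
Fix $K\ge2$. Lemmas \ref{limits} and \ref{exact} and compactness give the following for large $R$. Suppose $A,A'$ are close enough to $1$, $\omega,\omega'\in\Omega_1$ and $d_R(a,a')\le\delta$. Then there are $X,Y$ of size $O(\delta)$ such that, with $a''=(A'e^{-Y/R},\omega')$, the root mean square of $\vv^{a''}-(\vv\circ e^X)^a$ over $B_{KR}$ is less than $\delta/4$. We may take $X,Y$ in countable dense sets, so all choices are measurable.

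Start at $R_0$ with $A_\omega=1$ and a finite partition, which exists by compactness of $\Omega$. To pass from $R$ to $KR$, fix a member $a$ of each class and replace every member $a'$ by $a''$. Then split the class according to the position of $X$ in a grid of mesh $c\delta$. The new classes have $d_{KR}$ diameter at most $\delta$. Each class splits into at most $C_2$ parts, where $C_2$ does not depend on $K$. The changes in $A_\omega$ sum to $O(\delta/R_0)$, so the construction can continue. Choose $K$ with $C_2\le K^{\epsilon/2}$.
\end{proof}

Call \emph{pieces} the finitely many nonzero projections of the entries of $\vv$ onto the subspaces of Proposition \ref{algebra}. We fix them now, before any enlargement of $\vv$. Write $f_\omega(x)=f(T_x\omega)$, and let $\norm{\cdot}_{(R)}$ be the root mean square over the disc $|x|\le R$.

\begin{lem}\label{planes}
For small $\tau,\epsilon>0$ there are arbitrarily large $R$ with the following property. For each piece $f$, all of $\Omega$ but a set of measure $\tau$ is covered by $R^{3\epsilon}$ sets, on each of which $\norm{f_\omega-f_{\omega'}}_{(R/8)}\le C\tau$.
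\end{lem}

\begin{proof}
Take $\gamma$ very small in terms of $\tau$. For each piece choose $f_1\in\cD$ with $\norm{f-f_1}_2\le\gamma$, and add it to $\vv$. Choose $\Omega_1$ of measure at least $1-\gamma$. Require also that the $W$ averages of $|f-f_1|^2$, and the $T$ averages of $|f|^2$ and $|Df|^2$, converge uniformly on it. Then take $\delta$ very small and apply Lemma \ref{count}. By exhaustion it is enough to find, in any set $\Sigma$ of measure at least $\tau$, a subset of measure $R^{-3\epsilon}$ with the stated diameter.

Let $\mathcal N$ be a maximal $\delta/R$ separated subset of $\{B\in G:|B-1|\le C\delta/R_0\}$. For $B\in\mathcal N$ call $(\omega,\omega',B)$ \emph{good} if
\begin{enumerate}
\item $\omega\in\Omega_1$ and $\omega'\in\Omega_1\cap\Sigma$;
\item $d_r((1,\omega),(B,\omega'))\le\delta^{1/2}$ for all $r\le R/8$;
\item $\norm{f(T_x\omega)-f(e^{Bx}\omega')}_{(R/8)}\le\tau$.
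\end{enumerate}

\emph{There are many good triples.} Consider the $\omega\in\Omega_1$ such that $e^w\omega\in\Sigma$ for a proportion at least $\tau/2$ of $w\in B_{R/10}$, and $e^w\omega\notin\Omega_1$ for a proportion at most $\gamma^{1/2}$ of $w\in B_R$. They have measure at least $\tau/4$. Pairs of them lying in a common class have measure at least $(\tau/4)^2R^{-\epsilon}$.

For such a pair take $B\in\mathcal N$ nearest to $A_{\omega'}A_\omega^{-1}$. Then $d_{R/2}((1,\omega),(B,\omega'))\lesssim\delta$, and the corresponding root mean square for $f$ is $O(\gamma)$. Use the Hardy--Littlewood maximal inequality for (2) and Chebyshev's inequality for (3). They show that $(e^w\omega,e^{Bw}\omega',B)$ is good for a proportion at least $c\tau$ of $w\in B_{R/8}$. For fixed $w$ and $B$ this change of base points preserves $P\times P$. So
$$\sum_{B\in\mathcal N}(P\times P)\{(\omega,\omega',B)\text{ is good}\}\gtrsim_\tau R^{-\epsilon}.$$

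\emph{A pair is good for boundedly many $B$.} Suppose it is good for $B\ne B'$. Put $r=c_0/|B-B'|$, where $c_0$ is small in terms of $\vv$. Then $r\ge R_0$. On $B_r$,
$$\vv(e^{B'w}\omega')-\vv(e^{Bw}\omega')=\big(((B'-B)w)\vv\big)(e^{Bw}\omega')+O(c_0^2).$$
Since $\omega'\in\Omega_1$ and $R_0$ is large, Proposition \ref{group}(1) shows that this has root mean square at least $cc_0$. If $r\le R/8$ this contradicts (2). Thus $|B-B'|\le8c_0/R$.

It follows that pairs which are good for some $B$ have measure $\gtrsim R^{-\epsilon}$, with a constant independent of $R$. By Fubini we can fix $\omega\in\Omega_1$ for which the corresponding $\omega'$ have measure $\gtrsim R^{-\epsilon}$. Put $g=f_\omega$. By (3) and Proposition \ref{algebra}, each of these $f_{\omega'}$ is within $\tau$ of a rotation of $g$. As $\norm{\nabla g}_{(R/8)}\lesssim1$, we may restrict the rotation $\rho$ to a grid of mesh $\tau/R$. Thus the numbers
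$$p_\rho=P\{\omega'\in\Sigma:\norm{f_{\omega'}-g\circ\rho}_{(R/8)}\le C\tau\}$$
satisfy $\sum p_\rho\gtrsim R^{-\epsilon}$.

\emph{One rotation is enough.} Let $Z_\rho(\omega')$ be the mean of $f_{\omega'}\,\overline{g\circ\rho}$ over the disc. Then $Z_\rho\in\cK$, and $|Z_\rho|\ge\norm{f}_2^2/4$ on the event above. Lemma \ref{wick} gives $p_\rho^{1/2}\lesssim\norm{Z_\rho}_2^2$. If $\hat g$ is the normalised Fourier transform of $g$ on the disc, the large sieve inequality gives
$$\sum_\rho\norm{Z_\rho}_2^2=\int\sum_\rho|\hat g(\rho\xi)|^2d\sigma_f(\xi)\lesssim_\tau1 .$$
So $\sum p_\rho^{1/2}\lesssim_\tau1$, and $\max p_\rho\gtrsim R^{-2\epsilon}$. This exceeds $R^{-3\epsilon}$ for large $R$.
\end{proof}

\subsection{Proof of Theorem \ref{flatthm}}

Fix a large integer $m$, then small $\tau$ and $\epsilon$, and take $R$ from Lemma \ref{planes}. Let $\psi_R=R^{-1}\psi(\cdot/R)$, where $\psi$ is smooth, supported in $|x|\le1/16$ and $L^2$ normalised. For a piece $f$ put $I_\omega=|\widehat{\psi_Rf_\omega}|^2$, using the unitary Fourier transform. Then $\E I=\sigma_f*|\hat\psi_R|^2$, and $\E I^2\lesssim(\E I)^2$ pointwise by Lemma \ref{wick}. So independent points $\omega_1,\dots,\omega_m$ satisfy
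$$\E\int\Big|\frac1m\sum_iI_{\omega_i}-\E I\Big|\,d\xi\lesssim m^{-1/2}.$$

Take $m$ independent points for each piece. With probability at least $1/2$ three things hold for every piece. The integral above is $O(m^{-1/2})$, the mean of $\norm{f_{\omega_i}}_{(R/8)}^2$ over $i$ is $O(1)$, and all the points lie in the covering sets of Lemma \ref{planes}. If $\epsilon$ is small, the covering sets divide this event into at most $R^{1/2}$ parts. One part has measure at least $R^{-1/2}/2$. It therefore meets its translate under the diagonal action of $T_x$, for some $x=(j,0)$ with $j$ an integer and $1\le j\le3R^{1/2}$.

At a point of the intersection, Plancherel's theorem gives
$$\frac1m\sum_i\int|e^{ix\cdot\xi}-1|^2I_{\omega_i}\,d\xi\lesssim\tau^2+R^{-1}.$$
Replacing the average by $\E I$, we obtain
$$\norm{f\circ T_x-f}_2^2\lesssim\tau^2+m^{-1/2}+R^{-1/2}$$
for every piece. Hence, by Proposition \ref{group}(2), there are integers $j_n\ge1$ with $T_{(j_n,0)}\to1$ in $\sC$.

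A continuous homomorphism from $\R$ to a locally compact group is either a homeomorphism onto its image or has precompact image \cite[(9.1)]{HR}. So $t\mapsto T_{(t,0)}$ has precompact image, and $D_1$ has pure point spectrum. This is impossible on a nonzero wave, because a line meets the circle in at most two points. Theorem \ref{flatthm} follows.\qed

\section{From the flat model to spherical harmonics}\label{sphere}

By Theorem \ref{flatthm}, a bounded harmonic is locally close to a finite sum of plane waves. We show that a superposition satisfying \eqref{energy} is nearly orthogonal to such sums.

\begin{lem}\label{L4}
Let $V$ be a superposition whose weight $\mu$ has bounded mass and is carried by a set of diameter at most $1/2$. Then
$$\norm{V}_4^4\lesssim\iint\frac{d\mu(p)\,d\mu(q)}{|p-q|+k^{-1/2}}+o(1).$$
\end{lem}

\begin{proof}
Let $P_\ell$ be the projection of $\mathcal H_k\otimes\mathcal H_k$ onto its component of spin $\ell$, $0\le\ell\le2k$. By Schur's lemma,
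$$\norm{V^2}_2^2=\sum_\ell a_\ell\norm{P_\ell(V\otimes V)}^2 .$$
The classical formula for the integral of three Legendre polynomials gives $a_\ell=0$ for odd $\ell$, and
$$a_{2j}=\frac{(2k+1)^2}{2k+2j+1}\,\frac{b_j^2\,b_{k-j}}{b_{k+j}},\qquad b_n=4^{-n}\binom{2n}{n}\asymp(n+1)^{-1/2}.$$
Thus $a_\ell\lesssim k$ always, and $a_\ell\lesssim(k/(2k+1-\ell))^{1/2}$ for $\ell\ge k$.

For a unit vector $\Phi$ of spin $\ell$ consider the probability measure
$$(2k+1)^2|\ip{\Phi}{Q_p\otimes Q_q}|^2\,dp\,dq .$$
If $L$ is angular momentum, then $(2k+1)\int p\,\ip{\cdot}{Q_p}Q_p\,dp=L/(k+1)$. So the mean of $|p-q|^2$ is
$$2-\frac{\ell(\ell+1)-2k(k+1)}{(k+1)^2}=\frac{(2k+1-\ell)(2k+2+\ell)}{(k+1)^2}.$$
For $\ell\ge k$, Jensen's inequality shows that the mean of $(|p-q|+k^{-1/2})^{-1}$ is at least $ca_\ell$. For $\ell\le k$ the mean of $|p-q|^2$ is at least $2$, so $|p-q|\ge1$ with probability at least $1/3$. Rotation invariant functions of $(p,q)$ produce no cross terms between different spins. Therefore
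$$\norm{V}_4^4\lesssim\iint\Big(\frac1{|p-q|+k^{-1/2}}+k\,1_{|p-q|\ge1}\Big)d\nu_V(p)\,d\nu_V(q).$$
By \eqref{beam} and Cauchy--Schwarz,
\begin{equation}\label{smooth}
d\nu_V(q)\lesssim\Big(\int ke^{-k|p-q|^2/4}d\mu(p)\Big)dq .
\end{equation}
This smoothing changes the first kernel by at most a constant factor. The second term is exponentially small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orth}]
We use local weak limits, as in \cite{ABL,Ing}. Choose a uniformly random positive frame $(e_1,e_2,x)$. To a harmonic $V$ associate the random function
$$\tilde V(y)=V\big(\exp_x((y_1e_1+y_2e_2)/k)\big).$$
If $\norm{V}_2$ is bounded, all derivatives of $\tilde V$ have locally bounded second moments, so the laws are tight in $C^\infty(\R^2)$. Any joint limit of the frame and finitely many such functions is stationary under translations in $y$, which fix the frame. The limiting functions solve the Helmholtz equation.

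Pass to a subsequence along which $\ip{u_k}{V_k}$ converges and $\tilde u_k$ converges in law to a field $U$. By Theorem \ref{flatthm}, the spectral measure of $U$ on almost every ergodic component is purely atomic. Given $\epsilon>0$, choose $N$ so that the mass outside the $N$ largest atoms has expectation at most $\epsilon^2$.

Now fix a small $r$. Partition $S^2$ into sets $\tau$ of diameter at most $r$ whose closures have bounded overlap. Split $V_k=\sum V_{k,\tau}$ by restricting $b$. Along a further subsequence the frame, $\tilde u_k$ and the $\tilde V_{k,\tau}$ converge jointly. Call the last limits $U_\tau$.

Let $\sigma_\tau$ be the spectral measure of $U_\tau$ on an ergodic component. For a polynomial $f$ on $\R^3$, the symbol calculus for spin coherent states gives
$$\norm{f(L/k)V}_2^2=\int|f|^2d\nu_V+o(\norm{V}_2^2).$$
In the local limit $L/k$ becomes the multiplier $p(\xi)=x\times(\xi_1e_1+\xi_2e_2)$. So \eqref{smooth} yields
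$$\E\int|f(p(\xi))|^2d\sigma_\tau(\xi)\lesssim\sup_\tau|f|^2 .$$
Thus $\sigma_\tau$ is almost surely carried by $\{\xi:p(\xi)\in\bar\tau\}$. Each frequency $\xi$ therefore occurs in boundedly many $U_\tau$.

On each ergodic component, split $U$ into the part belonging to its $N$ largest atoms and a remainder. The spectral measure of $U$ is determined by its own ergodic averages, so it is the one used to choose $N$. Since $u_k$ is bounded and $V_k$ is bounded in $L^2$, their inner product passes to the limit. Cauchy--Schwarz gives
$$\lim|\ip{u_k}{V_k}|\lesssim\epsilon+N\,\E\max_\tau\sigma_\tau(S^1)^{1/2}\lesssim\epsilon+N\Big(\sum_\tau\E|U_\tau(0)|^4\Big)^{1/4}.$$
By Fatou's lemma and Lemma \ref{L4}, the last sum is at most a constant times the upper limit in \eqref{energy}. Let $r\to0$ and then $\epsilon\to0$.
\end{proof}

\section{What remains at the critical scale}\label{remains}

The proof uses dimension two in Lemma \ref{wick}, where four unit vectors with sum zero must cancel in pairs. It uses the equation of the circle in \eqref{rot}, where the only possible shearing of directions is found to be a rotation. The argument rests on compactness and gives no rate at which $\norm{F_k}_\infty/\norm{F_k}_2$ diverges when $m\gg k^{1/2}$.

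At $m\asymp k^{1/2}$ the local limits are finite sums of plane waves, and the flat model gives no obstruction. By Theorem \ref{sums}, bounded sums of well separated beams with comparable coefficients exist exactly when there are separated poles satisfying \eqref{han}. This is the spherical form of the occupancy problem studied in \cite{DZ}, and we leave it open. Theorem \ref{main} does not exclude bounded harmonics built from caps of many different radii, but it shows that these too would have to concentrate on a one-dimensional family of great circles.

\begin{thebibliography}{99}
\bibitem{ABL} M. Abert, N. Bergeron and E. Le Masson, \emph{Eigenfunctions and random waves in the Benjamini--Schramm limit}, arXiv:1810.05601.
\bibitem{BS} \'A. Backhausz and B. Szegedy, \emph{On the almost eigenvectors of random regular graphs}, Ann. Probab. 47 (2019).
\bibitem{Bou} J. Bourgain, \emph{Applications of the spaces of homogeneous polynomials to some problems on the ball algebra}, Proc. Amer. Math. Soc. 93 (1985).
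\bibitem{BL} N. Burq and G. Lebeau, \emph{Injections de Sobolev probabilistes et applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
\bibitem{DZ} C. Demeter and R. Zhang, \emph{On the $N$-set occupancy problem}, arXiv:2403.10678.
\bibitem{FS} C. Foia\c{s} and \c{S}. Str\u{a}til\u{a}, \emph{Ensembles de Kronecker dans la th\'eorie ergodique}, C. R. Acad. Sci. Paris 267 (1968).
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988).
\bibitem{Han} X. Han, \emph{Spherical harmonics and point configurations on the sphere}, arXiv:2209.03403.
\bibitem{HWZZ} M. He, P. Wang, F. Zhang and Z. Zhu, \emph{Uniformly bounded real spherical harmonic bases in dimensions three and higher}, arXiv:2611.41316.
\bibitem{HR} E. Hewitt and K. Ross, \emph{Abstract Harmonic Analysis I}, Springer, 1963.
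\bibitem{Ing} M. Ingremeau, \emph{Local weak limits of Laplace eigenfunctions}, arXiv:1712.03431.
\bibitem{Ra} M. Ratner, \emph{Horocycle flows, joinings and rigidity of products}, Ann. of Math. 118 (1983).
\bibitem{Sp} J. Spencer, \emph{Six standard deviations suffice}, Trans. Amer. Math. Soc. 289 (1985).
\bibitem{Tacy} M. Tacy, \emph{A note on constructing families of sharp examples for $L^p$ growth of eigenfunctions and quasimodes}, arXiv:1605.03698.
\bibitem{Tao} T. Tao, \emph{Hilbert's Fifth Problem and Related Topics}, Amer. Math. Soc., 2014.
\bibitem{TZ} J. Toth and S. Zelditch, \emph{Riemannian manifolds with uniformly bounded eigenfunctions}, Duke Math. J. 111 (2002).
\bibitem{Ve} W. Veech, \emph{A criterion for a process to be prime}, Monatsh. Math. 94 (1982).
\bibitem{Zy} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974).
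\end{thebibliography}

\end{document}
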